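\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Main}{Theorem}
\renewcommand{\theMain}{\Alph{Main}}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Corollary}[Lemma]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\KK}{\mathbb K}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\FF}{\mathbb F}

\title{Gauge theory and groupoids:\\ when is the holonomy a principal bundle?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the holonomy map on the space of representations of a locally trivial groupoid on a principal bundle. It is a Hurewicz fibration for every structure group and every compactly generated base, and we give a necessary and sufficient condition for it to be a principal bundle. This removes two of the three hypotheses of a theorem of Hausmann. The third can fail, which answers his question, and it cannot be removed. Over a connected smooth manifold, the holonomy is a principal bundle for all groupoids and all connected Lie groups if and only if the homology of the manifold is finitely generated.
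\end{abstract}

\tableofcontents

\section{Presentation of the results}\label{intro}

Let $X$ be a space with a base point $*$. All spaces are Hausdorff, and function spaces carry the compact-open topology. We assume that $X$ is a \emph{$k$-space}, that is, its topology is determined by its compact subsets. This covers locally compact spaces, metrizable spaces and CW-complexes. A \emph{polyhedron} is a locally finite simplicial complex, based at a vertex.

By an \emph{$X$-groupoid} we mean a topological groupoid $C$ with object space $X$, source $\alpha$ and target $\beta$, which is locally trivial and numerable in the sense of \cite{Ha}. Equivalently, $\beta$ makes $P=\alpha^{-1}(*)$ a numerable principal bundle over $X$ under the isotropy group $\Omega$ of $*$. It is pointed by the unit $i_*$. Every pointed numerable principal bundle arises in this way, with $C=(P\times P)/\Omega$ (\cite{Eh}, \cite[Theorem A and \S6.1]{Ha}).

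Let $G$ be a topological group and $\xi=(p:E\to X)$ a numerable principal $G$-bundle, pointed by $\tilde*\in p^{-1}(*)$. A \emph{representation} of $C$ on $\xi$ is a continuous action $w:C\times_XE\to E$ of $C$ that commutes with $G$. Write $\cR$ for the space of representations. The gauge group $\cG$ of $\xi$ acts on it by $w^\chi(c,e)=\chi^{-1}(w(c,\chi e))$, and $\cG_1\subset\cG$ is the stabilizer of $\tilde*$. The \emph{holonomy}
\[
h:\cR\to\cH=\Hom(\Omega,G)
\]
is defined by $w(\omega,\tilde*)=\tilde*\cdot h(w)(\omega)$. Its image $\cH_\xi$ consists of the continuous homomorphisms $\phi$ for which $P\times_\phi G$ is isomorphic to $\xi$ as a pointed bundle.\footnote{Base points can be ignored here when $G$ is path-connected. In general the statements of \cite{Ha} must be read with pointed isomorphisms. For the fundamental groupoid of $S^1$ and a finite group $G$, the space $\cR$ is a point, whereas the $\phi$ giving the unpointed bundle $\xi$ fill a conjugacy class.}

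A space is \emph{semi-locally contractible} (s.l.c.) if each point has a neighbourhood whose inclusion is null-homotopic. This is a homotopy invariant. Let $\cN_\xi$ be the space of pointed maps from $X$ to Milnor's classifying space $BG$ that induce the pointed bundle $\xi$. Hausmann's main theorem \cite[Theorem B]{Ha} says that $h:\cR\to\cH_\xi$ is a principal $\cG_1$-bundle under three hypotheses:
\begin{enumerate}
\item $G$ has small conjugation-invariant neighbourhoods of $1$;
\item $X$ is locally compact;
\item $\cN_\xi$ is s.l.c.
\end{enumerate}
He verifies them when $X$ is compact and $G$ is a compact Lie group, and leaves open whether the third always holds.

To avoid any condition on the base point, we use the space of \emph{framed} maps
\[
\cM=\{(f,a)\in\Map(X,BG)\times EG\mid \pi(a)=f(*)\},
\]
where $\pi:EG\to BG$ is the universal bundle. The framed maps that induce the pointed bundle $\xi$ form a path component $\cM_\xi$. It contains $\cN_\xi$, and the inclusion is a homotopy equivalence when $\{*\}\subset X$ is a cofibration (\S\ref{milnor}). Composing $B\phi$ with a pointed classifying map of $P$ defines a map $n:\cH_\xi\to\cN_\xi\subset\cM_\xi$.

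\begin{Main}\label{A}
Let $X$ be any $k$-space and $G$ any topological group. For all $C$ and $\xi$:
\begin{enumerate}
\item[a)] $\cG$ is a topological group and acts continuously on $\cR$. The group $\cG_1$ acts freely, its orbits are the fibres of $h$, and the element carrying a point of a fibre to another depends continuously on the two points.
\item[b)] $h:\cR\to\cH_\xi$ is a Hurewicz fibration, and $\cR$ is homotopy equivalent to the homotopy fibre of $n:\cH_\xi\to\cM_\xi$.
\item[c)] Over a non-empty subspace $U\subset\cH_\xi$, the map $h$ is a trivial principal $\cG_1$-bundle if and only if $n:U\to\cM_\xi$ is null-homotopic.
\end{enumerate}
Thus $h$ is a principal $\cG_1$-bundle if and only if $n$ is locally null-homotopic.
\end{Main}

\begin{Corollary}\label{cor}
If one of $\cM_\xi$, $\cN_\xi$, $\cH_\xi$ is s.l.c., then $h$ is a principal $\cG_1$-bundle, and it induces a homeomorphism $\cR/\cG_1\to\cH_\xi$.
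\end{Corollary}

So hypotheses 1 and 2 are superfluous. Part b) also sharpens \cite[Theorem D]{Ha}, which gives a weak equivalence under all three hypotheses and a cofibration condition. The assumption that $X$ is a $k$-space cannot be dropped (\S\ref{bohr}).

We turn to hypothesis 3. Call $\xi$ \emph{regular} if $h:\cR\to\cH_\xi$ is a principal $\cG_1$-bundle for every $X$-groupoid $C$.

\begin{Main}\label{B}
Let $X$ be a compact space or a connected polyhedron. Then $\xi$ is regular if and only if $\cM_\xi$ is s.l.c.
\end{Main}

For these spaces, when well pointed, hypothesis 3 is therefore the weakest possible condition on $\xi$. The next two theorems make it explicit. Over a compact base it is governed by the structure group. Let $G_0$ be the path component of $1$ in $G$, with the subspace topology.

\begin{Main}\label{C}
a) If $G$ is s.l.c., every principal $G$-bundle over a compact space is regular.

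b) For any $G$, the following are equivalent: $G_0$ is s.l.c.; every principal $G$-bundle over a finite connected polyhedron is regular; the trivial $G$-bundle over $S^1$ is regular.
\end{Main}

Part a) applies to all Lie groups, including those modelled on locally convex spaces. Part b), with $G=(S^1)^{\mathbb N}$, answers Hausmann's question in the negative. For (finite-dimensional) Lie groups, the obstruction lies in the base.

\begin{Main}\label{D}
Let $X$ be a connected finite-dimensional polyhedron, for instance a connected smooth manifold.
\begin{enumerate}
\item[a)] All principal bundles over $X$ whose structure group is a connected Lie group are regular if and only if $H_*(X;\ZZ)$ is finitely generated.
\item[b)] All principal bundles over $X$ whose structure group is a compact Lie group are regular if and only if every finite covering of $X$ has finitely generated homology.
\end{enumerate}
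\end{Main}

In a), the trivial bundles with unitary structure groups already force the condition. For one fixed group over a non-compact base, we give no necessary and sufficient condition more explicit than Theorem~\ref{B}.

Theorem~\ref{D} makes no assumption on $\pi_1(X)$. For this we need the following fact about the groups $[Z,G]$ of homotopy classes of maps.

\begin{Main}\label{E}
Every connected Lie group $G$ is homotopy solvable: there is an integer $k$ such that $[Z,G]$ is solvable of derived length at most $k$ for every space $Z$.
\end{Main}

We claim no priority for this statement. It is due to Zabrodsky \cite{Za} for the classical groups, and is stated for compact Lie groups by Golasi\'nski \cite{Go}. We give an independent proof that covers the exceptional groups. It follows the method by which Hopkins \cite{Ho} proved homotopy nilpotence in the absence of torsion. Nilpotence fails in general \cite{Ra}.

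The comparison of $h$ with a universal fibration is the idea behind \cite[Theorem D]{Ha}. That fibration goes back to Gottlieb \cite{Gt} and Atiyah--Bott \cite{AB}. It is known that gauge groups are topological groups without hypothesis 1; see for instance \cite{Wo}. The group constructed for Theorem~\ref{B} is a variant of Milnor's loop group \cite{Mi}. The work closest to Theorem~\ref{D} is Smrekar's \cite{Sm}. He exhibits many function spaces that are not s.l.c., and characterizes finiteness properties of $X$ by the CW type of $\Map(X,Y)$, with $Y$ ranging over all complexes or over nilpotent ones of finite type. This overlaps with the sufficiency in Theorem~\ref{D}\,a). Here only classifying spaces of Lie groups are available as test spaces, and they need not be nilpotent. We do not use his results.

Sections \ref{families} and \ref{milnor} prepare the proofs of Theorems \ref{A}, \ref{B} and \ref{C}, which are in \S\ref{ABC}. Theorem~\ref{E} is proved in \S\ref{solv} and Theorem~\ref{D} in \S\ref{open}. Examples are collected in \S\ref{examples}.

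\section{Families of equivariant maps}\label{families}

In any principal $G$-bundle, two points $a,a'$ of a fibre satisfy $a'=a\,\tau(a,a')$ for a unique $\tau(a,a')\in G$, and $\tau$ is continuous. We write $I=[0,1]$ and $E_K=p^{-1}(K)$. We use the following form of the exponential law.
\begin{quote}
$(\ast)$\quad A map $Z\to\Map(Y,Y')$ is continuous if and only if its adjoint $Z\times L\to Y'$ is continuous for every compact $L\subset Y$.
\end{quote}

\begin{Lemma}\label{fam}
Let $A$ be a right $G$-space and $(F_z)_{z\in Z}$ a family of equivariant functions $E\to A$, not assumed continuous. It defines a continuous map $Z\to\Map_G(E,A)$ if and only if $(z,e)\mapsto F_z(e)$ is continuous on $Z\times E_K$ for every compact $K\subset X$.
\end{Lemma}

\begin{proof}
For a local section $\sigma$ of $\xi$ and $x=p(e)$ we have $F_z(e)=F_z(\sigma(x))\,\tau(\sigma(x),e)$. A compact $K$ is a finite union of compact sets over which sections exist, so the condition is necessary by $(\ast)$.

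Assume the condition. Then $F_z\circ\sigma$ is continuous on the compact subsets of the domain of $\sigma$, which is open in $X$ and hence a $k$-space. So each $F_z$ is continuous. Every compact subset of $E$ lies in some $E_K$, and $(\ast)$ applies again.
\end{proof}

\begin{Lemma}\label{group}
$\cG$ is a topological group. It acts continuously on $\Map_G(E,A)$ and on $\cR$.
\end{Lemma}

\begin{proof}
Gauge transformations preserve each $E_K$, so composition with them is continuous by Lemma~\ref{fam}. Inversion is continuous because $\chi^{-1}(e)=e\,\tau(\chi e,e)$. Finally,
\[
w^\chi(c,e)=\chi^{-1}(w(c,e))\cdot\tau(e,\chi e).
\]
When $(c,e)$ ranges over a compact set, $w(c,e)$ stays in a fixed $E_K$. So this expression is jointly continuous there.
\end{proof}

\begin{Lemma}\label{dict}
The map $w\mapsto(h(w),w(\,\cdot\,,\tilde*))$ is a homeomorphism from $\cR$ onto the space of pairs $(\phi,W)\in\cH\times\Map(P,E)$ such that
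\[
pW=\beta,\qquad W(i_*)=\tilde*,\qquad W(u\omega)=W(u)\phi(\omega).
\]
\end{Lemma}

\begin{proof}
The map is continuous, being given by restrictions. Its inverse is
\[
w(c,e)=W(c\,s(x))\cdot\tau(W(s(x)),e),\qquad x=p(e),
\]
where $s$ is any local section of $P$. The formula does not depend on $s$, and is continuous in $W$ by $(\ast)$.
\end{proof}

\section{The gauge group and the space of framed maps}\label{milnor}

We recall three facts about Milnor's bundle $\pi:EG\to BG$ (\cite{Do}, \cite[\S\S14.3--14.4]{tD}). Every numerable principal $G$-bundle maps equivariantly to $EG$. Any two equivariant maps from a $G$-space to $EG$ are equivariantly homotopic. Lastly, the covering homotopy theorem, applied to the evaluation $BG^I\times I\to BG$, gives a \emph{lifting function} $\lambda$. It assigns to a path $\gamma$ in $BG$ and a point $a$ over $\gamma(0)$ a lift $\lambda(\gamma,a)$ starting at $a$. It is continuous, and equivariant in $a$.

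Put $\cE=\Map_G(E,EG)$ and define $q:\cE\to\cM$ by $q(F)=(\bar F,F(\tilde*))$, where $\bar F:X\to BG$ is the map covered by $F$. By definition, $\cM_\xi$ is the image of $q$.

\begin{Proposition}\label{univ}
a) $\cE$ is contractible.

b) $q$ is continuous and its fibres are the orbits of $\cG_1$. If $q(F)=q(F')$, there is a unique $\chi\in\cG_1$ with $F'=F\circ\chi$, and it depends continuously on $(F,F')$.

c) $q$ is a Hurewicz fibration.
\end{Proposition}

\begin{proof}
a) Choose $F_0\in\cE$ and an equivariant homotopy $H_t$ between the two projections $EG\times EG\to EG$. Then $F\mapsto H_t\circ(F,F_0)$ is a contraction.

b) Continuity follows from $(\ast)$, using local sections of $\xi$. The transformation $\chi$ is $e\mapsto e\,\tau(F(e),F'(e))$, and Lemma~\ref{fam} applies.

c) Let $(F_z)$ be a continuous family in $\cE$ and $(f_{z,t},a_{z,t})$ a homotopy starting at $q(F_z)$. Let $\gamma_{z,x}$ be the path $t\mapsto f_{z,t}(x)$, and put
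\[
F'_{z,t}(e)=\lambda(\gamma_{z,p(e)},F_z(e))(t).
\]
By Lemma~\ref{fam} this is a homotopy in $\cE$. It starts at $F_z$ and covers $f_{z,t}$.

It remains to correct the framing. Put $g(z,t)=\tau(F'_{z,t}(\tilde*),a_{z,t})$, so that $g(z,0)=1$. As $\xi$ is numerable, there are a local section $\sigma$ with $\sigma(*)=\tilde*$ and a function $\mu:X\to I$ with $\mu(*)=1$, supported in the domain of $\sigma$. Define $\chi_{z,t}\in\cG$ by
\[
\chi_{z,t}(\sigma(x))=\sigma(x)\,g(z,t\mu(x))
\]
over that domain, and as the identity elsewhere. Then $F'_{z,t}\circ\chi_{z,t}$ is the required lift.
\end{proof}

By a) and c), $\cM_\xi$ is a path component of $\cM$, and we obtain:

\begin{Corollary}\label{lift}
A map from a non-empty space to $\cM_\xi$ lifts to $\cE$ if and only if it is null-homotopic. In particular, $q:\cE\to\cM_\xi$ has local sections if and only if $\cM_\xi$ is s.l.c.
\end{Corollary}

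We regard a pointed map $f$ as framed by the base point of $EG$.

\begin{Lemma}\label{pointed}
If $\{*\}\subset X$ is a cofibration, the inclusion in $\cM$ of the space $\Map^\bullet(X,BG)$ of pointed maps is a homotopy equivalence. Hence $\cN_\xi$ is a path component of $\Map^\bullet(X,BG)$ and is homotopy equivalent to $\cM_\xi$.
\end{Lemma}

\begin{proof}
A retraction of $X\times I$ onto $X\times\{0\}\cup\{*\}\times I$ shows, with $(\ast)$, that evaluation at $*$ is a Hurewicz fibration $\Map(X,BG)\to BG$. Its pull-back $\cM\to EG$ has contractible base and fibre $\Map^\bullet(X,BG)$.
\end{proof}

\section{Proof of Theorems A, B and C}\label{ABC}

The following lemma compares $h$ with $q$. We will use it in both directions.

\begin{Lemma}\label{pull}
Let $z\mapsto\phi_z\in\cH$ and $z\mapsto N_z\in\Map(P,EG)$ be continuous maps on a space $Z$, with $N_z(u\omega)=N_z(u)\phi_z(\omega)$. Let $f_z:X\to BG$ be the map covered by $N_z$, and $m_z=(f_z,N_z(i_*))$. Then $z\mapsto m_z$ is continuous. The pull-back of $h$ by $z\mapsto\phi_z$ and the pull-back of $q$ by $z\mapsto m_z$ are $\cG_1$-homeomorphic over $Z$.
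\end{Lemma}

\begin{proof}
Let $s$ and $\sigma$ denote local sections of $P$ and $E$. The formula $f_z(x)=\pi N_z(s(x))$ gives the continuity of $m_z$.

In the notation of Lemma~\ref{dict}, match $(\phi_z,W)\in h^{-1}(\phi_z)$ with $F\in q^{-1}(m_z)$ when $F\circ W=N_z$. Each determines the other:
\begin{align*}
F(e)&=N_z(s(x))\cdot\tau(W(s(x)),e), & x&=p(e),\\
W(u)&=\sigma(x)\cdot\tau(F(\sigma(x)),N_z(u)), & x&=\beta(u).
\end{align*}
These formulas do not depend on the sections. They are continuous in $(z,W)$ and in $(z,F)$ by $(\ast)$ and Lemma~\ref{fam}. Replacing $w$ by $w^\chi$, with $\chi\in\cG_1$, replaces $W$ by $\chi^{-1}\circ W$ and $F$ by $F\circ\chi$.
\end{proof}

\paragraph{Proof of Theorem \ref{A}.}
Choose a pointed equivariant map $\nu:P\to E\Omega$, as in \cite[\S5]{Ha}. In join coordinates, write $\nu(u)=\sum t_i(u)\,\omega_i(u)$, and put
\[
N_\phi(u)=\sum t_i(u)\,\phi(\omega_i(u))\qquad(\phi\in\cH).
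\]
If $L\subset P$ is compact, then $L\cap\{t_i>0\}$ is locally compact, so $\phi(\omega_i(u))$ is jointly continuous in $\phi\in\cH$ and in $u$ in that set. The topology of $EG$ is the coarsest making the join coordinates continuous. Hence $\phi\mapsto N_\phi$ is continuous. The associated framed map is $n(\phi)$.

By Lemma~\ref{pull} with $Z=\cH$, we have $\cH_\xi=n^{-1}(\cM_\xi)$, and $h$ is the pull-back of $q$ by $n$. Part a) now follows from Lemma~\ref{group} and Proposition~\ref{univ}\,b).

The fibration $q:\cE\to\cM_\xi$ has contractible total space, so it is fibre homotopy equivalent to the path fibration of $\cM_\xi$. This gives b).

By a), $h$ is a trivial principal bundle over $U$ exactly when it has a section over $U$, that is, when $n|_U$ lifts to $\cE$. So c) follows from Corollary~\ref{lift}. \qed

\medskip
Corollary~\ref{cor} follows, since a map that factors through an s.l.c.\ space is locally null-homotopic.

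\begin{Lemma}\label{charts}
Let $X$ be compact or a connected polyhedron, and let $m_0\in\cM_\xi$. There exist
\begin{itemize}
\item a neighbourhood $Z$ of $m_0$ in $\cM_\xi$;
\item a countable, locally finite family of compact sets $K_0,K_1,\dots$ whose interiors cover $X$, with $*$ interior to $K_0$;
\item continuous maps $\sigma_i:Z\times K_i\to EG$ such that, for $m=(f,a)$,
\[
\pi\sigma_i(m,x)=f(x),\qquad \sigma_0(m,*)=a.
\]
\end{itemize}
The family is finite if $X$ is compact. If $X$ is a connected polyhedron, one can take $Z=\cM_\xi$.
\end{Lemma}

\begin{proof}
Let $X$ be compact and $m_0=(f_0,a_0)$. Choose the $K_i$ so that $f_0(K_i)$ lies in an open set $V_i$ over which $\pi$ has a section. Define $Z$ by the conditions $f(K_i)\subset V_i$, and obtain $\sigma_i$ by composing $f$ with that section.

For a connected polyhedron, take the closed stars of the vertices. On each of them choose paths $\gamma_{i,x}$ from $*$ to $x$, continuously in $x$. Put $\sigma_i(m,x)=\lambda(f\circ\gamma_{i,x},a)(1)$.

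In both cases, multiply $\sigma_0(m,x)$ on the right by $\tau(\sigma_0(m,*),a)$.
\end{proof}

With this notation, put $g_{ij}(m,x)=\tau(\sigma_i(m,x),\sigma_j(m,x))$ for $x\in K_i\cap K_j$. This is a continuous family of cocycles.

\paragraph{Proof of Theorem \ref{B}.}
The condition is sufficient by Corollary~\ref{cor}. Suppose that $\xi$ is regular, and apply Lemma~\ref{charts} to a point $m_0\in\cM_\xi$. We construct a groupoid whose holonomy map pulls back to $q$ over $Z$.

Give the group $G^Z$ the product topology, and define continuous maps $c_{ij}:K_i\cap K_j\to G^Z$ by $c_{ij}(x)=g_{ij}(\,\cdot\,,x)$. Let $S_r$ be the union of $\{1\}$ and the images of the $c_{ij}$ with $i,j\le r$. It is compact and symmetric. Let $\Omega_r$ be the compact set of products of $r$ elements of $S_r$. Give the subgroup $\Omega=\bigcup_r\Omega_r$ the direct limit topology.

Since the $\Omega_r$ are compact, $\Omega\times\Omega$ is the direct limit of the $\Omega_r\times\Omega_r$, and each compact subset of $\Omega$ lies in some $\Omega_r$. So $\Omega$ is a Hausdorff topological group, and the $c_{ij}$ form a continuous cocycle with values in it.

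For $m\in Z$, evaluation at $m$ is a continuous homomorphism $\phi_m:\Omega\to G$. We claim that $m\mapsto\phi_m$ is continuous. By construction, $\Omega_r$ is the image of a compact space $D$, the $r$-th power of a finite disjoint union of a point and sets $K_i\cap K_j$. The map $Z\times D\to G$ is continuous, being a product of $g_{ij}$'s. The surjection $Z\times D\to Z\times\Omega_r$ is closed. So $Z\times\Omega_r\to G$ is continuous, and $(\ast)$ proves the claim.

Let $P$ be the principal $\Omega$-bundle with sections $s_i$ over the interiors of the $K_i$ such that $s_j=s_ic_{ij}$, pointed by $s_0(*)$. It is numerable because $X$ is paracompact. Let $C$ be its groupoid. The formula
\[
N_m(s_i(x)\,\omega)=\sigma_i(m,x)\,\phi_m(\omega)
\]
defines a family as in Lemma~\ref{pull}, and the framed map associated with $N_m$ is $m$. Hence $q$, restricted over $Z$, is the pull-back of $h$ by $m\mapsto\phi_m$. In particular $\phi_m\in\cH_\xi$. As $h$ has local sections, $q$ has a section near $m_0$. We conclude by Corollary~\ref{lift}. \qed

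\paragraph{Proof of Theorem \ref{C}.}
We prove a) and the first implication of b) together. Put $G'=G$ in case a) and $G'=G_0$ in case b). This is an s.l.c.\ normal subgroup. Fix $m_0=q(F)$. By Corollaries \ref{lift} and \ref{cor}, it suffices to find a section of $q$ near $m_0$.

Apply Lemma~\ref{charts}, taking $Z=\cM_\xi$ in case b). Then
\begin{equation}\label{coset}
g_{ij}(m,x)\in g_{ij}(m_0,x)\,G'.
\end{equation}
This is trivial in case a). In case b) it holds because $Z$ is path-connected.

There are an open neighbourhood $V$ of $1$ in $G'$ and a map $\kappa:V\times I\to G'$ with
\[
\kappa(v,0)=1,\qquad\kappa(v,1)=v,\qquad\kappa(1,t)=1.
\]
Indeed, take $\kappa_0(v,t)\kappa_0(1,t)^{-1}$, where $\kappa_0$ is a homotopy from a constant map to the inclusion of $V$.

Let $\epsilon_i$ be the section of $\xi$ over $K_i$ with $F(\epsilon_i(x))=\sigma_i(m_0,x)$. Choose compact sets $L_i$ interior to $K_i$ that cover $X$, with $*\in L_0$. By induction on $k$, shrinking $Z$ at each step, we construct a compact neighbourhood $A_k$ of $L_0\cup\dots\cup L_k$ and equivariant maps $F^k_m:E_{A_k}\to EG$, jointly continuous in $m$ and $e$. For $m=(f,a)$ they will satisfy:
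\begin{enumerate}
\item $F^k_m$ covers $f$ and sends $\tilde*$ to $a$;
\item $F^k_{m_0}$ is the restriction of $F$;
\item $F^k_m(\epsilon_j(x))\in\sigma_j(m,x)\,G'$ for all $j$ and all $x\in A_k\cap K_j$.
\end{enumerate}
Start with $A_0=K_0$ and $F^0_m(\epsilon_0(x))=\sigma_0(m,x)$. Condition 3 holds by \eqref{coset}.

Given $F^{k-1}$, write
\[
F^{k-1}_m(\epsilon_k(x))=\sigma_k(m,x)\,\delta(m,x)\qquad(x\in A_{k-1}\cap K_k).
\]
The function $\delta$ has values in $G'$ and equals $1$ for $m=m_0$. By compactness we can shrink $Z$ so that it has values in $V$. Choose $\mu:X\to I$ supported in the interior of $A_{k-1}$ and equal to $1$ on a compact neighbourhood $A'$ of $L_0\cup\dots\cup L_{k-1}$. Put $A_k=A'\cup K_k$. Define $F^k_m=F^{k-1}_m$ over $A'$, and
\[
F^k_m(\epsilon_k(x))=\sigma_k(m,x)\,\kappa(\delta(m,x),\mu(x))\qquad(x\in K_k),
\]
where the last factor is read as $1$ outside $A_{k-1}$. The two definitions agree over $A'\cap K_k$. Conditions 1 and 2 are clear, and 3 follows from \eqref{coset} and the normality of $G'$. After finitely many steps $A_k=X$, and we have the required section.

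It remains to treat the trivial bundle over $S^1$. Take for $C$ the fundamental groupoid, so that $P=\RR$, $\Omega=\ZZ$ and $\cH=G$. By Lemma~\ref{dict}, $\cR$ is the space of paths in $G$ starting at $1$, and $h$ is the end point. Thus $\cH_\xi=G_0$, and a local section of $h$ contracts its domain in $G_0$. If the bundle is regular, $G_0$ is therefore s.l.c. \qed

\section{Proof of Theorem E}\label{solv}

The commutator map of $G$ lifts to the universal covering group $\tilde G$. So the derived subgroup of $[Z,G]$ lies in the image of $[Z,\tilde G]$. The group $\tilde G$ retracts by deformation onto a maximal compact subgroup, which is a product of simple groups. We may thus assume that $G$ is compact, simple and simply connected. Let $T$ be a maximal torus.

Let $\KK$ be a Morava $K$-theory of finite positive height at a prime $\ell$, with its periodicity element set equal to $1$. On finite complexes it takes values in finite-dimensional $\FF_\ell$-algebras and satisfies the K\"unneth formula. It receives a ring map from $MU$. For $\ell=2$ it is not commutative, but the image $R(Z)$ of $MU^{\rm even}(Z)$ in $\KK^*(Z)$ is always a commutative subring.

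Let $Z$ be a finite complex and $\Gamma=[Z,G]$, with derived series $\Gamma^{(k)}$. If $G$ acts on $Y$, then $\Gamma$ acts on the cohomology of $Z\times Y$ through the maps $(z,y)\mapsto(z,f(z)y)$. We study this action for $Y=G/T$, then for $Y=G$, and conclude with the nilpotence theorem. An algebraic lemma comes first.

\begin{Lemma}\label{lie}
A restricted Lie algebra $\mathfrak l$ of dimension at most $4$ over an algebraically closed field of characteristic $2$ is solvable.
\end{Lemma}

\begin{proof}
An abelian ideal generates an abelian restricted ideal. By induction, it suffices to find a non-zero abelian ideal when $\mathfrak l\ne0$. Suppose there is none, so that the centre is zero.

By Engel's theorem some $\ad x$ is not nilpotent. Hence $\mathfrak l$ contains a non-zero torus, and an element $t\ne0$ with $t^{[2]}=t$. The eigenspaces of the idempotent $\ad t$ give a grading $\mathfrak l=\mathfrak l_0\oplus\mathfrak l_1$ modulo $2$. The space $\mathfrak l_1$ is non-zero. It is not abelian, since it would then be an ideal. So $\dim\mathfrak l_1\ge2$. Therefore $\mathfrak l_0$ is spanned by $t$ and one more element $s$, possibly zero, and is abelian.

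Since $(x+y)^{[2]}=x^{[2]}+y^{[2]}+[x,y]$, we have $x^{[2]}\neq0$ for $x$ in a Zariski-dense subset of $\mathfrak l_1$. For such $x$ we have $[x^{[2]},t]=[x,[x,t]]=0$. So $x^{[2]}=at+bs$, and
\[
0=[x^{[2]},x]=ax+b[s,x].
\]
Hence $b\ne0$ and $x$ is an eigenvector of $\ad s$. By density, $\ad s$ is scalar on $\mathfrak l_1$. Then so is $\ad x^{[2]}$, and this scalar is zero because $[x^{[2]},x]=0$. Thus $x^{[2]}$ is central, a contradiction.
\end{proof}

\begin{Lemma}\label{flag}
There is an integer $k_0$, depending only on $G$, such that $\Gamma^{(k_0)}$ acts trivially on $\KK^*(Z\times G/T)$ for all $Z$ and $\KK$.
\end{Lemma}

\begin{proof}
\emph{Spinor groups.} Let $G={\rm Spin}(N)$, and let $Y_j$ be the manifold of $j$-tuples of mutually orthogonal oriented planes in $\RR^N$. Then $Y_0$ is a point, and $Y_j=G/T$ for $j=\lfloor(N-1)/2\rfloor$. The fibre of $Y_{j+1}\to Y_j$ is a complex quadric. Its integral cohomology is even and has a basis consisting of classes $t^a$ and $t^ay$. Here $t$ is the Euler class of the tautological plane, and $y$ is the class of a maximal linear subspace.

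Put $R_j=MU^{\rm even}(Z\times Y_j)$. Let $A\subset R_{j+1}$ be the subring generated by $R_j$ and the $MU$-Euler class of the last plane; that class is $\Gamma$-invariant. All the $Y_j$ have even, torsion-free cohomology. So the Leray--Hirsch theorem shows that $R_{j+1}/A$ is a cyclic $A$-module.

The subgroup of $\Gamma$ that acts trivially on $R_j$ acts $A$-linearly on $R_{j+1}$ and fixes $A$. A group of such automorphisms is metabelian: it acts on $R_{j+1}/A$ through an abelian group, and the kernel embeds in $\Hom_A(R_{j+1}/A,A)$. By induction, $\Gamma^{(2j)}$ acts trivially on $R_j$. This suffices, because $\KK^*(Z\times G/T)$ is generated by $\KK^*(Z)$ and the image of $MU^{\rm even}(G/T)$.

\emph{The other groups.} We use the following result of Kac \cite[Theorem 3 and Table II]{Ka}. If $G$ is simple, simply connected and not a spinor group, then the ring $H^*(G/T;\FF_\ell)$ is generated by $H^2$ and at most four further classes if $\ell=2$, at most two if $\ell$ is odd.

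Let $\Lambda$ and $\Lambda'$ be the images in $\KK^*(G)$ of $\KK^*(G/T)$ and $\KK^*(T\backslash G)$. Both lie in $R(G)$. The Atiyah--Hirzebruch spectral sequence of $G/T$ collapses. The classes in $H^2(G/T)$ come from line bundles that become trivial on $G$. So $\Lambda$ is a commutative local algebra with at most four, respectively two, generators. Its dimension is at most the order $w$ of the Weyl group. (The algebraic counterpart of $\Lambda$ is studied in \cite{PS}.)

Let $\mu:G\times G/T\to G/T$ be the action. It is equivariant for $T$ acting on the left on the factor $G$ and on the target. Hence its composite with $G/T\to ET\times_TG/T$ factors, up to homotopy, through $T\backslash G\times G/T$. The space $ET\times_TG/T$ has even, torsion-free cohomology, so its $\KK$-cohomology maps onto that of $G/T$. Therefore
\begin{equation}\label{coaction}
\mu^*\KK^*(G/T)\subset\Lambda'\otimes\KK^*(G/T).
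\end{equation}
Restriction to $G\times\{T\}$ gives $\Lambda\subset\Lambda'$. Inversion in $G$ exchanges $\Lambda$ and $\Lambda'$, so they are equal. By \eqref{coaction}, the multiplication of $G$ then makes $\Lambda$ a commutative Hopf algebra.

Let $\mathbf S=\operatorname{Spec}\Lambda$. It is a finite connected group scheme of order at most $w$. The rule $f\mapsto f^*|_\Lambda$ is a homomorphism $\Gamma\to\mathbf S(R(Z))$. By \eqref{coaction}, its kernel acts trivially on $\KK^*(Z\times G/T)$.

Extend scalars to an algebraic closure and filter $\mathbf S$ by its Frobenius kernels. Each quotient has height at most one and embeds in a Frobenius twist of $\mathbf S$. So its Lie algebra has dimension at most $4$ if $\ell=2$, and at most $2$ if $\ell$ is odd. By Lemma~\ref{lie}, this Lie algebra is solvable in both cases. Group schemes of height at most one are equivalent to restricted Lie algebras \cite[II, \S7]{DG}. Hence $\mathbf S$ has a subnormal series with non-trivial commutative quotients. Its length is at most $\log_2w$, and this bounds the derived length of $\mathbf S(R(Z))$.
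\end{proof}

\begin{Lemma}\label{kill}
Let $k\ge k_0+\dim T$. Every $f\in\Gamma^{(k)}$ induces zero on reduced $\KK$-cohomology.
\end{Lemma}

\begin{proof}
The map $Z\times G\to Z\times G/T$ is a tower of $\dim T$ principal circle bundles, on which maps $Z\to G$ act by bundle automorphisms. Let $Y'\to Y$ be one of these bundles. Its Gysin sequence
\[
\KK^*(Y)\to\KK^*(Y')\to\KK^{*-1}(Y)
\]
is $\Gamma$-equivariant. If a subgroup acts trivially on $\KK^*(Y)$, it acts on $\KK^*(Y')$ through an abelian group. By Lemma~\ref{flag}, $f$ acts trivially on $\KK^*(Z\times G)$. Apply this to classes coming from $G$, and restrict to $Z\times\{1\}$.
\end{proof}

\paragraph{End of the proof.}
Let $c:G\wedge G\to G$ be the commutator map. Define $c_k:G^{\wedge2^k}\to G$ by $c_0={\rm id}$ and $c_{k+1}=c\circ(c_k\wedge c_k)$. It suffices to show that some $c_k$ is null-homotopic. Since $c_{k+j}=c_j\circ c_k^{\wedge2^j}$, it is enough that some smash power of some $c_k$ be null-homotopic.

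The projection $G^{2^k}\to G^{\wedge2^k}$ splits stably, and its composite with $c_k$ lies in $[G^{2^k},G]^{(k)}$. Fix $k$ large. By Lemma~\ref{kill}, $c_k$ is zero in every Morava $K$-theory of finite positive height. It is also zero in ordinary homology with any coefficients, because $G^{\wedge 2^k}$ is $(\dim G)$-connected.

The nilpotence theorem \cite[Theorem 3]{HS} says that a map from a finite spectrum to an $\ell$-local spectrum has a null smash power if it is zero in the Morava $K$-homologies of all heights, $0$ and $\infty$ included. The stable class of $c_k$ has finite order, so only finitely many primes matter. Hence some smash power $g:A\to B$ of $c_k$ is stably null. Choose $N\ge1$ such that $g\wedge S^N$ is null-homotopic.

Let $V$ be a complex with $r$ cells besides the base point, all of dimension at least $N$. We claim that $g^{\wedge r}\wedge V$ is null-homotopic. Write $V=V'\cup e^m$. By induction, $g^{\wedge(r-1)}\wedge V$ is null on $A^{\wedge(r-1)}\wedge V'$, so it factors up to homotopy through $A^{\wedge(r-1)}\wedge S^m$. Then $g^{\wedge r}\wedge V$ factors through the map $g\wedge A^{\wedge(r-1)}\wedge S^m$, which is null. This proves the claim.

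Up to homotopy we may take $V=G^{\wedge N}$. It follows that $g^{\wedge r}\wedge c_k^{\wedge N}$ is null-homotopic, and this is a smash power of $c_k$. \qed

\section{Proof of Theorem D}\label{open}

Here $X$ is a connected polyhedron of dimension $d<\infty$. By Theorem~\ref{B} and Lemma~\ref{pointed}, $\xi$ is regular if and only if $\cN_\xi$ is s.l.c. Theorem~\ref{D} follows from the two propositions below; for part a), take $G$ connected in the first and $m=1$ in the second.

\begin{Proposition}\label{suff}
Let $G$ be a Lie group with finitely many components. Let $\hat X$ be the component of the finite covering $E/G_0\to X$ that contains the base point. If $H_*(\hat X;\ZZ)$ is finitely generated, then $\xi$ is regular.
\end{Proposition}

\begin{proof}
Fix $f_0\in\cN_\xi$. The group $\Pi=\pi_1\hat X$ is the kernel of $f_{0*}:\pi_1X\to\pi_1BG$, and $\Phi=\pi_1X/\Pi$ is finite. For $L\subset X$, write $\hat L$ for its preimage in $\hat X$.

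\emph{Step 1: choice of subcomplexes.} Choose a finite subcomplex $L_0\ni*$ such that $\hat L_0$ is connected and $H_1(\hat L_0)\to H_1(\hat X)$ is onto. We construct finite connected subcomplexes $L_0\subset L_1\subset\dots\subset L_d$ such that
\begin{equation}\label{zero}
H^*(X,L_{j+1};A)\to H^*(X,L_j;A)\quad\text{is zero for every $\ZZ\Phi$-module $A$.}
\end{equation}
Given $L_j$, the chain complex $C_*(\hat X,\hat L_j)$ is free over the Noetherian ring $\ZZ\Phi$ and has finitely generated homology. So it receives a chain equivalence from a free complex that is finitely generated in each degree. The image of this equivalence is finitely generated, since $X$ is finite-dimensional. Hence it is carried by some $\hat L_{j+1}$. The projection $C_*(\hat X,\hat L_j)\to C_*(\hat X,\hat L_{j+1})$ is then null-homotopic, which gives \eqref{zero}. Put $L=L_d$.

\emph{Step 2: choice of a neighbourhood.} By Theorems \ref{B} and \ref{C}, the path components of $\Map^\bullet(L,BG)$ are s.l.c. So $f_0$ has a neighbourhood $Z$ in $\cN_\xi$ on which restriction to $L$ is homotopic to the constant map with value $f_0|_L$. We show that $Z$ contracts in $\cN_\xi$.

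Let $Y$ be the Kan complex whose $k$-simplices are the continuous maps $Z\times\Delta^k\to BG$, based at the constant map. Order the vertices of $X$. Simplicial maps $X\to Y$ are then the same as continuous maps $Z\times X\to BG$, and likewise for homotopies. Let $u,u_0:X\to Y$ be the pointed maps given by $(f,x)\mapsto f(x)$ and $(f,x)\mapsto f_0(x)$. We need a pointed homotopy from $u$ to $u_0$. There is one on $L$, so we may deform $u$ to agree with $u_0$ on $L$.

\emph{Step 3: fundamental groups.} The loop space of $BG$ is equivalent to $G$ as an $H$-space, so $\pi_1Y\cong[Z,G]$. The map $u_0$ factors through $f_0$, so $u_{0*}\Pi=1$. Every $f\in Z$ is pointed homotopic to $f_0$, so $u_*\Pi\subset[Z,G_0]$.

Moreover $u_*$ kills the image of $\pi_1\hat L$, which maps onto the abelianization of $\Pi$. Hence $u_*\Pi$ is a perfect subgroup of $[Z,G_0]$. By Theorem~\ref{E}, it is trivial. Since $\pi_1X$ is generated by $\Pi$ and the image of $\pi_1L$, we get $u_*=u_{0*}$, and this homomorphism factors through $\Phi$. In particular, $u$ and $u_0$ are homotopic rel $L_d$ on $L_d\cup X^{(1)}$.

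\emph{Step 4: higher cells.} Suppose that $u$ and $u_0$ are homotopic rel $L_{j+1}$ on $L_{j+1}\cup X^{(k-1)}$, with $k\ge2$. The obstruction to proceeding lies in $H^k(X,L_{j+1};\pi_kY)$, and by Step 3 the coefficient system is a $\ZZ\Phi$-module. By \eqref{zero}, its image in $H^k(X,L_j;\pi_kY)$ vanishes. This image is the obstruction for the same homotopy, regarded rel $L_j$. So $u$ and $u_0$ are homotopic rel $L_j$ on $L_j\cup X^{(k)}$. After fewer than $d$ steps we have a pointed homotopy on all of $X$.
\end{proof}

\begin{Proposition}\label{nec}
Let $X'\to X$ be a covering with $m$ sheets. Let $\xi_r$ be the associated bundle with group $U(r)^m\rtimes S_m$, obtained from the inclusion of the symmetric group $S_m$. If $\xi_r$ is regular for every $r$, then $H_*(X';\ZZ)$ is finitely generated.
\end{Proposition}

\begin{proof}
Let $\xi=\xi_r$, with group $G$, and let $f_0\in\cN_\xi$. Choose a neighbourhood of $f_0$ that contracts in $\cN_\xi$. For some finite subcomplex $L\ni*$, it contains every $f\in\cN_\xi$ that agrees with $f_0$ on $L$. Restriction to $L$ is a fibration $\Map^\bullet(X,BG)\to\Map^\bullet(L,BG)$. For $k\ge1$, every $k$-sphere in its fibre, based at $f_0$, is thus null-homotopic in $\cN_\xi$. Hence
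\[
\pi_k(\cN_\xi,f_0)\to\pi_k(\Map^\bullet(L,BG),f_0|_L)
\]
is injective. The target is countable, because $L$ is finite and the homotopy groups of $BG$ are countable. By Proposition~\ref{univ} and Lemma~\ref{pointed}, $\pi_k\cG_1\cong\pi_{k+1}\cN_\xi$ is countable for all $k\ge1$.

Let $X''$ be obtained from $X'$ by collapsing the fibre over $*$. As $X$ is connected, elements of $\cG_1$ take their values in the identity component $U(r)^m$. So $\cG_1=\Map^\bullet(X'',U(r))$. Thus the groups $[\Sigma^kX'',U(r)]$ of pointed homotopy classes are countable for all $k,r\ge1$.

The fibration $U(r-1)\to U(r)\to S^{2r-1}$ now shows that $[\Sigma^kX'',S^{2r-1}]$ is countable for $k\ge2$. Since $X''$ is finite-dimensional, Freudenthal's theorem shows that all its stable cohomotopy groups $\pi^j_s(X'')$ are countable.

We deduce by descending induction on $j$ that $\tilde H^j(X'';\ZZ)$ is countable. Consider the Atiyah--Hirzebruch spectral sequence for stable cohomotopy. The differentials leaving $\tilde H^j(X'';\ZZ)$ land in subquotients of groups $\tilde H^i(X'';A)$, with $i>j$ and $A$ finite. These are countable by the induction hypothesis and the Bockstein sequences. Only finitely many of these differentials are non-zero, and the surviving subgroup is a subquotient of $\pi^j_s(X'')$. This completes the induction.

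Finally, if $H_j$ of a space is not finitely generated, then one of its integral cohomology groups $H^j$, $H^{j+1}$ is uncountable \cite[Proposition 3F.12]{Hat}. So $X''$ has finitely generated homology, and so does $X'$.
\end{proof}

\section{Examples and applications}\label{examples}

\subsection{Conditions on the isotropy group}

The set $\cH_\xi$ is a union of path components of $\cH$. By Corollary~\ref{cor}, $h$ is therefore a principal bundle over any $k$-space $X$ as soon as $\cH$ is locally contractible. Here are two such cases.
\begin{itemize}
\item $\Omega$ is discrete and finitely generated, and $G$ is a real linear algebraic group, for instance a compact Lie group. Then $\cH$ is a real algebraic set. This covers flat connections on any connected manifold with finitely generated fundamental group.
\item $\Omega$ is a compact Lie group and $G$ is a Lie group. Then $\cH$ is a topological sum of conjugation orbits, hence of manifolds (see \cite{Re}).
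\end{itemize}

\subsection{Failure of the classification by holonomy}

Without local triviality, even the homeomorphism $\cR/\cG_1\cong\cH_\xi$ of \cite[Theorem C]{Ha} can fail. Let $X$ be the mapping telescope of a sequence of degree-two maps $S^1\to S^1$. Let $C$ be its fundamental groupoid and $\xi$ the trivial $S^1$-bundle. Then $\Omega=\ZZ[1/2]$, and $\cH$ is the dyadic solenoid.

Since $P$ is simply connected, the map $W:P\to S^1$ of Lemma~\ref{dict} lifts to $\RR$. This lifts the holonomy to $\Hom(\Omega,\RR)=\RR$, continuously in $w$. The lift is $\cG_1$-invariant, because $H^1(X;\ZZ)=0$. Every element of $\Hom(\Omega,\RR)$ occurs, since principal $\RR$-bundles over $X$ are trivial. So $h$ factors as
\[
\cR/\cG_1\longrightarrow\RR\longrightarrow\cH_\xi,
\]
and both maps are continuous bijections. The second is not a homeomorphism: the characters $\omega\mapsto\exp(2\pi i\,2^k\omega)$ tend to the trivial one as $k\to\infty$.

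\subsection{A base that is not a $k$-space}\label{bohr}

Let $\Omega$ be the group $\ZZ$ with the coarsest topology making all its characters continuous. Its compact subsets are finite \cite{Gl}, so $\Hom(\Omega,S^1)$ is the usual circle. Let $X=\Omega\times S^1$. Let $P$ be the principal $\Omega$-bundle over $X$ whose monodromy around $\{\omega\}\times S^1$ is $\omega$, and let $\xi$ be the trivial $S^1$-bundle. A representation with holonomy $\phi$ is a continuous map $W:\Omega\times\RR\to S^1$ such that
\[
W(0,0)=1,\qquad W(\omega,t+1)=W(\omega,t)\,\phi(\omega).
\]
Every $\phi$ occurs, since a character has countable image and so has a continuous argument.

The variation of the argument of $W$ along $\{\omega\}\times I$ is a continuous function $\tilde\phi:\Omega\to\RR$ that lifts $\phi$. For fixed $\omega$, it depends continuously on the representation. Suppose that the path $\phi_s(\omega)=e^{is\omega}$ lifts to $\cR$, starting at $W=1$. Then $\tilde\phi_s(\omega)=s\omega$. For $s>0$ this function is not continuous on $\Omega$, where every neighbourhood of $0$ is infinite. So $h:\cR\to\cH_\xi$ is not even a Serre fibration.

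\end{document}
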